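\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathcal F}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Pu}{{\mathbb P}^1}
\newcommand{\Pd}{{\mathbb P}^2}
\newcommand{\tG}{\widetilde G}
\newcommand{\tl}{\tilde\lambda}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title[Birational symmetries of plane foliations]{The maximal number of
birational symmetries of a plane foliation without affine algebraic leaves}
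\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cousin, Mendes and Pan proved that a foliation of the projective plane with no
invariant algebraic curve in $\C^2$ has finitely many birational symmetries. We
show that in degree $d$ there are at most $3(d^2+d+1)$ of them, with equality
only for the Jouanolou foliation. For large $d$ we also obtain the optimal bound,
$6(d-1)^2$, assuming only that the group of birational symmetries is finite.
\end{abstract}

\maketitle

\section{Introduction and results}

A derivation of $\C[x,y]$ is \emph{simple} when the corresponding vector field has
neither zeroes nor algebraic trajectories. It defines a foliation $\F$ of
$\Pd=\C^2\cup L_\infty$ with the following property:
\begin{equation}\tag{$*$}
\F|_{\C^2}\ \text{has no invariant algebraic curve.}
\end{equation}
Let $\Bir(\F)$ be the group of Cremona transformations preserving $\F$. Cousin,
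Mendes and Pan \cite[Thm.~A]{CMP} proved that $(*)$ forces $\Bir(\F)$ to be finite.
They argue through the classification of foliations with infinitely many
symmetries \cite{CF}, which gives no information on the order of the group.

For \emph{biregular} symmetries, bounds were obtained by Corr\^ea and Fassarella
\cite{CoF} and by Corr\^ea and Muniz \cite{CM}. The linear case was settled by Muniz
and Rosas \cite{MR}: if a foliation of degree $d$ has finitely many symmetries in
$\PGL_3(\C)$, their number is at most $24,39,216$ for $d=2,3,4$, and at most
$6(d-1)^2$ for $d\ge5$. They also list the foliations with at least $3(d^2+d+1)$
linear symmetries. For \emph{birational} symmetries of foliations of general type,
Spicer and Svaldi \cite{SS} proved a bound
$C(\epsilon)\operatorname{vol}(K_\F+\epsilon K_X)$. In the plane it gives $C(d-1)^2$
with an unspecified constant. Xu \cite{Xu} obtained $56\operatorname{vol}(K_\F)$
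when the quotient foliation has Kodaira dimension $0$ or $1$, and a bound involving
a pluricanonical index of the quotient when the latter is of general type.

We determine the optimal form of the theorem of Cousin, Mendes and Pan, in every
degree and under their hypothesis. The \emph{Jouanolou foliation} $\J_d$, $d\geq 2$,
is induced by $y^d\partial_x+z^d\partial_y+x^d\partial_z$. It has no invariant
algebraic curve and has $3(d^2+d+1)$ linear symmetries \cite{Jo}.

\begin{THM}\label{A}
Let $\F$ be a foliation of degree $d$ on $\Pd$ whose restriction to $\C^2$ has no
invariant algebraic curve. Then
\[|\Bir(\F)|\le 3(d^2+d+1).\]
Equality holds if and only if $\F$ is projectively equivalent to $\J_d$.
\end{THM}

Nothing is assumed about the singularities of $\F$. Without $(*)$, the bound of
Muniz and Rosas extends to birational symmetries in large degree, whatever the
Kodaira dimension.

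\begin{THM}\label{B}
There is an integer $d_0$ such that every foliation $\F$ of degree $d\ge d_0$ on
$\Pd$ with $\Bir(\F)$ finite satisfies $|\Bir(\F)|\le6(d-1)^2$. This bound is
attained for every $d\ge d_0$.
\end{THM}

We have not computed $d_0$.

The group need not act regularly on the plane in which $d$ is measured. In
Section~\ref{prelim} we pass to an equivariant Mori fibre space on which $K_\F$ is
still controlled by $d$. For this we use the adjoint divisors of Pereira and Svaldi
\cite{PSv} and an equivariant version of the minimal model program of \cite{SS}.
Section~\ref{fib} studies invariant rational fibrations by means of a resultant. The
idea of minimizing a resultant on a tree, and its convexity, come from Rumely's work
on rational maps \cite{Ru}. The theorems are proved in Sections~\ref{proofA}
and~\ref{proofB}, and Section~\ref{simple} returns to simple derivations.

\section{Preliminaries on foliations and their symmetries}\label{prelim}

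We refer to \cite{Br,BrP} for foliations, and to \cite{DI} for finite subgroups of
$\PGL_3(\C)$ and automorphism groups of del Pezzo surfaces. The subgroups
$A_4,S_4,A_5$ of $\PGL_2(\C)$ are called \emph{polyhedral}. Their orbits in $\Pu$ have
even cardinality, the smallest being $o=4,6,12$ respectively. By inspection, a finite
subgroup of $\PGL_2(\C)$ preserving a set of $k\ge3$ points has order at most
$6(k-2)$.

\subsection{The setting}
Throughout, $\F$ is a plane foliation of degree $d$ such that $G=\Bir(\F)$ is finite.
Then $d\ge2$, and $\F$ is not a pencil of rational curves, so its cotangent divisor
$K_\F$ is pseudoeffective on every model, by Miyaoka's theorem. We write
$N_\F=K_\F-K$ for the normal divisor and set
\[M(d)=3(d^2+d+1),\qquad M(2),\dots,M(7)=21,\ 39,\ 63,\ 93,\ 129,\ 171.\]
Let $X\to\Pd$ be a birational morphism such that $X$ is smooth, $G$ acts regularly on
$X$, and $\F$ is reduced on $X$. We blow up $X$ further whenever needed. The
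pull-back $H$ of a line is nef, and
\[K_\F\cdot H=d-1,\qquad K_X\cdot H=-3.\]
Under $(*)$, the complement of the invariant curves in $X$ is \emph{simply connected},
because it contains $\C^2$ minus a finite set as a Zariski open subset.

\subsection{Mirrors}
A \emph{mirror} is an irreducible curve $C$ whose pointwise stabilizer in $G$ has
order $e_C>1$. The next lemma rests on the foliated Riemann--Hurwitz formula, which
is also used in \cite{Xu}.

\begin{lem}\label{mirror}
Assume $(*)$.
\begin{enumerate}
\item We have $\sum(e_C-1)\,H\cdot C\le d-1$, where $C$ runs over the non-invariant
mirrors. Every mirror of positive genus occurs in this sum, with $H\cdot C\ge3$.
\item Let $Y$ be a smooth $G$-model and $D\subset Y$ a reduced union of mirrors with
multiplicity at most $c$ at every point. Then $d\ge3c+H\cdot(D+cK_Y)$. In particular
$d\ge3c$ if $D\equiv-cK_Y$.
\end{enumerate}
\end{lem}

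\begin{proof}
Let $\pi:X\to Z$ be a morphism to a resolution of the quotient of a $G$-model
dominating $\Pd$, and let $\mathcal G$ be the quotient foliation. The curves with
$H\cdot C>0$ are not contracted by $\pi$. Their coefficient in
$K_\F-\pi^*K_{\mathcal G}$ is $e_C-1$ if $C$ is not invariant, and $0$ otherwise. As
$\mathcal G$ has no rational first integral, $K_{\mathcal G}$ is pseudoeffective.
Intersecting with $H$ gives (1).

The only possible invariant curve in $\Pd$ is a line, so the strict transform
$\overline D\subset X$ satisfies $H\cdot\overline D\le d$. Moreover
$\overline D+cK_X$ is the pull-back of $D+cK_Y$ plus an effective divisor. This
gives (2).
\end{proof}

When $G$ acts on $\Pu\times\Pu$, we put $K_1=G\cap(\PGL_2\times1)$ and
$K_2=G\cap(1\times\PGL_2)$.

\begin{lem}\label{grid}
Assume $(*)$. If neither $K_1$ nor $K_2$ is cyclic, then $|G|<M(d)$.
\end{lem}

\begin{proof}
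Let $q_i=|K_i|$. The mirrors of $K_i$ are $q_i+2$ fibres of the $i$-th projection.
Lemma~\ref{mirror} with $c=2$ gives $d\ge q_1+q_2+2$. Let $G_0\subset G$ be the
subgroup preserving each ruling. Then $G_0/(K_1\times K_2)$ embeds in $N(K_i)/K_i$ for
$i=1,2$, where $N$ denotes the normalizer in $\PGL_2$. This group has order $6$ if
$q_i=4$ and at most $2$ otherwise. So either $|G|\le4q_1q_2\le d^2$, or $|G|\le192$
and $d\ge10$.
\end{proof}

\subsection{Newton polygons}\label{newton}
Suppose that $G$ acts by monomial maps on $T=(\C^*)^2$. Put $G_T=G\cap T$ and
$W=G/G_T\subset\mathrm{GL}_2(\Z)$. Define $\F$ by a $G_T$-semi-invariant form
$\omega=\sum_{u\in\E}\chi^u\omega_u$, where $\E\subset\Z^2$ is finite and the
$\omega_u$ are non-zero $T$-invariant forms. Then $\E$ lies in a coset of a sublattice
$\Lambda$ of index $|G_T|$. It does not lie on a line, for otherwise a subtorus would
preserve $\F$. Therefore
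\begin{equation}\label{area}
|G_T|\ \text{divides twice the area of any triangle with vertices in }\E.
\end{equation}
For $\Pd$ this is a reformulation of the count of monomials in \cite{MR}.

If the coefficients of $\omega$ have no common factor, $W$ acts affinely on $\E$. On a
toric compactification, $\E$ then lies in the polygon of $N_\F$. If the
compactification is smooth, $\E$ contains no vertex of that polygon, since a
holomorphic form has no constant term in the basis $dx/x$, $dy/y$.

\subsection{An adapted Mori model}
We call a cyclic quotient singularity of a foliated surface \emph{terminal} if the
foliation is regular on the uniformizing chart $(\C^2,0)$. At such a point all
exceptional divisors are invariant, and $K_\F$ generates the local class group. A
finite group of symmetries of the chart preserves a tangent line, so it is abelian.

\begin{pro}\label{mori}
There are a $G$-equivariant birational morphism $X\to Y$ and a rational number
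$m\ge0$, with
\[m<1\ \text{ if } d\le3,\qquad 3m\le d-1\ \text{ if } d\ge4,\]
such that the singular points of $Y$ are Du Val and terminal for $\F$, and either
\begin{enumerate}
\item $Y$ has a $G$-invariant rational fibration, with fibre $F$, and
$K_\F\cdot F=2m$; or
\item $Y$ is a del Pezzo surface of invariant Picard rank one, and
$K_\F\equiv-mK_Y$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $t=1$ if $d\le3$, and $t=\frac{d-1}3+\frac1{100}$ otherwise. The divisor
$D=K_\F+tK$ is negative on $H$, so it is not pseudoeffective. This property survives
$D$-negative contractions. Suppose we have reached a surface $Y$ with singularities
as stated. Take a $D$-negative extremal ray $R$ of $\overline{NE}(Y)^G$.

If $K_Y\cdot R<0$, the ray can be contracted. If the contraction is birational, it
strictly increases discrepancies, so the contracted curves go to smooth points.
Otherwise we are in case (1) or (2) with $m<t$. Since $2m$, respectively $mK_Y^2$, is
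an integer, the bound on $m$ follows.

Suppose $K_Y\cdot R\ge0$. Then $K_\F\cdot R<0$, so $R$ is spanned by the orbit of a
curve $C$ in the negative part of $K_\F$. This orbit is negative definite. We use the
index formulas on orbifolds \cite{BrP}. By the tangency formula $C$ is invariant, and
by the Camacho--Sad formula it contains a singular point $p$ of $\F$, smooth on $Y$.
Hence
\[K_\F\cdot C=2g-2+\textstyle\sum(1-1/n_i)+z\ge-1,\]
where $g$ is the geometric genus, the $n_i$ are the orders of the orbifold points on
$C$, and $z\ge1$ counts the zeroes of local generators of $\F$ on the normalization.
As $t\ge1$ and $K_Y\cdot C\in\Z$, we get $K_Y\cdot C=0$. So $C$ is a $(-2)$-curve on the
minimal resolution, $z=1$, and $C$ contains at most one orbifold point.

The eigenvalue at $p$ along $C$ is non-zero and the Camacho--Sad index is $C^2<0$, so
$p$ is reduced and non-degenerate. Another curve $C'$ of the orbit could meet $C$ only
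as the second separatrix at $p$. Then $C^2C'^2=1=(C\cdot C')^2$, against negative
definiteness. Thus the curves of the orbit are disjoint, and each one starts or
extends an $\F$-chain of $(-2)$-curves. Contracting such a chain gives a Du Val point
which is terminal for $\F$ (\cite[Ch.~8]{Br}, \cite[\S2]{PSv}). We contract the orbit
and continue. The Picard number drops at each step.
\end{proof}

\section{Foliations and invariant rational fibrations}\label{fib}

In this section $f:X\to\Pu$ is a $G$-invariant rational fibration with fibre $F$. Put
$a=2m=K_\F\cdot F\ge0$; the foliation is Riccati when $a=0$. Let $G_b$ be the group
induced on the base, $G_f\subset\PGL_2(\C(x))$ the kernel of $G\to G_b$, and
$G_x\subset G$ the stabilizer of $x\in\Pu$. If $y$ is a coordinate on the generic
fibre, $\F$ is generated by
\begin{equation}\label{v}
v=P\partial_x+Q\partial_y,\qquad P=\sum_{j=0}^{a}P_j(x)y^j,\qquad
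Q=\sum_{j=-1}^{a+1}Q_j(x)y^{j+1},
\end{equation}
where $P$ and $Q$ are coprime as binary forms of degrees $a$ and $a+2$.

\subsection{The resultant}
Put $\gamma=a^2+2a+2$ and
\[\sigma=\Res(P,Q)\;v^{-(2a+2)}\otimes(dx\wedge dy)^{a(a+1)}\otimes dx^{-\gamma}.\]
The resultant has degree $a+2$ in $P$, degree $a$ in $Q$, and weight $a(a+1)$ under
$y\mapsto cy$. It is unchanged when a multiple of $P$ is added to $Q$. Hence $\sigma$
does not depend on the choices of $v,x,y$. It is a $G$-invariant rational section of
$(2a+2)(K_\F+mK_X)-\gamma f^*K_{\Pu}$, with vertical divisor. For a component $\Gamma$
of multiplicity $e$ of a fibre, on any model, put $n(\Gamma)=\frac1e\ord_\Gamma\sigma$.

The components of multiplicity one over $x$ are the fibres over $x$ of the
$\Pu$-bundles birational to $f$. They are the \emph{vertices} of the Bruhat--Tits tree
at $x$. If $x$ also denotes a local coordinate, any segment of the tree is given by the
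coordinates $y_i=y/x^i$, $0\le i\le r$, for a suitable $y$. For a vertex, $n(\Gamma)$ is
the number of singular points of $\F$ on that fibre, with multiplicities. We also use
$\rho(\Gamma)=\ord\Res(P',Q')\ge0$, where $P'x\partial_x+Q'\partial_y$ defines $\F$
and $P',Q'$ are holomorphic and not both divisible by $x$.

Let $\Gamma$ have multiplicity $e$. The base change $x=s^e$ is unramified along
$\Gamma$, and $\Gamma$ lifts to a vertex $\Gamma'$. Computing $\sigma$ with $ds/s$ in
place of $dx$ gives
\[n(\Gamma)=\frac{\rho(\Gamma')}e+\gamma-\frac{(a+1)(a+2\iota)}e,\]
where $\iota=0$ if $\Gamma$ is invariant and $\iota=1$ otherwise. Consequently
\begin{equation}\label{mult}
\rho(\Gamma')\le e\,(n(\Gamma)+a),\qquad\text{and}\qquad
n(\Gamma)\ge\tfrac12(a^2+a+2)\ \text{ if } e\ge2.
\end{equation}

Let $n_x$ be the minimum of $n$ on the components of $f^{-1}(x)\subset X$. It is either
$0$ or at least $1$. Put $N=\sum_xn_x$ and $\lambda=(N+2a)/(2a+2)$. Intersecting the
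divisor of $\sigma$ with $H$, we find $(N-2\gamma)\,H\cdot F\le(a+1)(2d-2-3a)$. As
$H\cdot F\ge1$,
\begin{equation}\label{N}
\begin{array}{ll}
N\le(a+1)(2d-a)+2\ \text{ and }\ \lambda\le d+1-m&\text{ if }3a\le2d-2,\\[2pt]
N<10&\text{ if }(d,a)=(2,1).
\end{array}
\end{equation}
Summing $n_x$ over an orbit gives
\begin{equation}\label{orbit}
n_x\,|G|\le N\,|G_x|.
\end{equation}
We call a vertex $\Gamma$ over $x$ \emph{minimal} if $n(\Gamma)\le n_x$.

\begin{lem}\label{local}
Let $a\ge1$. At every $x\in\Pu$ one of the following holds.
\begin{itemize}
\item[(i)] $G_x$ fixes a minimal vertex.
\item[(ii)] $a$ is even, $G_x$ exchanges two adjacent minimal vertices, and
$n_x\ge m^2$. If moreover $a=2$ and $n_x<2$, the discriminant of $P$ has a simple zero
at $x$ in these two models.
\item[(iii)] $n_x\ge a(a+1)/2$, and $n_x\ge2a$ if $a\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
If $n_x$ is attained on a multiple component, (iii) follows from \eqref{mult}.
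Otherwise consider the $G_x$-orbit of a minimal vertex, and a longest segment
$\Gamma_0,\dots,\Gamma_r$ joining two of its points. The midpoint of this segment is
fixed by $G_x$. Take $v$ as in \eqref{v} generating $\F$ along $\Gamma_0$. In the
coordinates $(x,y_i)$,
\[v=\sum_jx^{ij}y_i^j\big(P_j\partial_x+R_{ij}\,y_i\partial_{y_i}\big),\qquad
R_{ij}=Q_j-iP_j/x=(1-\tfrac ir)R_{0j}+\tfrac irR_{rj}.\]
If $\mu_i$ is the order of $v$ along $\Gamma_i$, then
$n(\Gamma_i)=n(\Gamma_0)+(2a+2)(im-\mu_i)$. Thus $\mu_0=0$ and $\mu_r=rm$, which gives
\begin{equation}\label{orders}
\ord P_j\ge\max(0,r(m-j)),\qquad \ord R_{ij}\ge\max(0,r(m-j))-1.
\end{equation}
If $m\in\Z$, then $R_{0m}$ and $R_{rm}$ are holomorphic. So all $R_{im}$ are
holomorphic, and $P_m(0)=0$ if $r>0$. It follows that $\mu_i\ge im$, so that $\Gamma_i$
is minimal, whenever $a$ is even or $2\le i\le r-2$.

If $a$ is odd, $r$ is even because $rm\in\Z$. So (i) holds unless $r=2$. In that case
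give $x,y$ the weights $1,2$. By \eqref{orders}, $P$ and $Q$ have weighted orders at
least $a$ and $a+1$. Their intersection multiplicity at the origin is then at least
$a(a+1)/2$, which is (iii).

If $a$ is even and (i) fails, two adjacent minimal vertices are exchanged, and we may
take $r=1$. By \eqref{orders}, $P$ and $Q$ vanish to order at least $m$ at the origin,
so $n(\Gamma_0)\ge m^2$. Let $a=2$ and $n(\Gamma_0)=1$. Since $P_0(0)=P_1(0)=0$, we must
have $\ord P_0=1$. Also $P_2(0)\ne0$, because an invariant fibre carries at least $a+2$
singular points. So $P_1^2-4P_0P_2$ has a simple zero.
\end{proof}

\subsection{Riccati and Bernoulli foliations}
For $a\ge1$, we call $\F$ \emph{Bernoulli} if it is given by
$dy/dx=\alpha(x)y+\beta(x)y^{-a}$ in a coordinate $y$ which the elements of $G$ multiply
by functions of $x$.

\begin{lem}\label{fibre}
Let $a\ge1$. Then $|G_f|\le2a$. The cyclic subgroups of $G_f$ have order at most $a+1$,
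and at most $a$ unless $\F$ is Bernoulli.
\end{lem}

\begin{proof}
Over an algebraic closure of $\C(x)$, conjugate $G_f$ into $\PGL_2(\C)$. Then
$(Q/P)\partial_y$ is an invariant vector field with $a$ poles. At a point with
stabilizer of order $e$, the order of a pole is congruent to $-1$ modulo $e$, so it is
at least $e/2$. Hence $a\ge|G_f|/2$. This proves everything if $G_f$ is not cyclic.

If $G_f$ is cyclic of order $q>a$, there is a single pole. It lies at a fixed point and
has order $a=q-1$. Each of the two fixed points is then defined over $\C(x)$ and
preserved by $G$. Placing them at $0$ and $\infty$ shows that $\F$ is Bernoulli.
\end{proof}

\begin{lem}\label{riccati}
Assume $(*)$. If $\F$ is Riccati or Bernoulli, then $|G|\le2d(a+1)$.
\end{lem}

\begin{proof}
In both cases $\F$ is the pull-back of a $G$-invariant Riccati foliation $\mathcal R$
by $y\mapsto y^{a+1}$. Its multivalued first integral is single-valued near the general
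point of a non-invariant curve, since the leaves are transverse to that curve. So the
monodromy factors through the complement of the vertical invariant curves, which is
simply connected. Thus $\mathcal R$ has trivial monodromy. Having no rational first
integral, it has an irregular singular point, say $x=0$.

Let $\pm cx^{-r}$, with $r\in\frac12\Z_{>0}$, be the leading terms of the formal
exponential parts at this point. The stabilizer of $0$ in $G_b$ preserves $c^2x^{-2r}$,
so its order divides $2r$. After any base change $x=s^e$, at any vertex over $0$, the
foliation $\mathcal R$ is generated by $s^{k+1}\partial_s+Q'\partial_y$ with $k\ge er$.
Along an invariant divisor, a generator lifts to a generator under finite maps.
Therefore the divisor of $df(v)$, which lies in $|K_\F+2F|$, contains $(r+1)f^*(0)$.

If the orbit of $0$ has $\ell$ points, intersecting with $H$ gives $\ell(r+1)\le d+1$.
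Hence $|G_b|\le2r\ell\le2d$. With Lemma~\ref{fibre}, this settles the Bernoulli case.

In the Riccati case $G_f$ is trivial. Indeed, the monodromy being trivial, the fixed
curve of a non-trivial element would consist of two invariant sections. Then $\F$ would
be given by $dy/y=\alpha(x)dx$, which has infinitely many symmetries.
\end{proof}

\subsection{Polyhedral groups on the base}

\begin{lem}\label{poly}
Let $a\ge1$. Suppose that $G$ acts on a Hirzebruch model $\mathbb F_k$ preserving each
of two disjoint sections, that $G_b$ is polyhedral, and that $\F$ is not Bernoulli.
Write $K_\F\equiv-mK_{\mathbb F_k/\Pu}+bF$ and put $d'=b+m+1$. Then $d'>3$ and
$|G|\le3d'^2$.
\end{lem}

\begin{proof}
Let the sections be $y=0$, of self-intersection $-k$, and $y=\infty$. The components
$v_j=y^j(P_j\partial_x+Q_jy\partial_y)$ of $v$ are $G$-semi-invariant, with the same
character. So the indices with $v_j\ne0$ are congruent modulo $|G_f|$. The smallest one,
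$j_0$, is at most $0$, and the largest is at least $a$.

Put $c_j=b+k(j-m)$. Then $P_j$ is a semi-invariant section of $\calo(c_j+2)$, and if
$P_j=0$ then $Q_j$ is a semi-invariant section of $\calo(c_j)$. A nowhere vanishing
$P_j$ would define a holomorphic connection on $\calo(k)$. This would give $k=0$ and
$b=-2$, whereas $K_\F$ is pseudoeffective. So if $v_j\ne0$, then $c_j$ is even, and
either $c_j\ge o-2$, or $c_j=0$ and $P_j=0$. Recall that $|G_b|=6(o-2)$.

If $c_{j_0}\ge o-2$, then $b\ge o-2$ and $|G|\le6ba\le3(b+m)^2$.

Otherwise $P_{j_0}=0$, so $j_0=-1$ and $c_j=k(j+1)$. We have $k>0$ because $P\neq0$.
There are at least three non-zero components, since with only two $\F$ would be
Bernoulli. Hence $|G_f|\le m+1$ and $2b=c_{a+1}\ge o$. This gives
$|G|\le12b(m+1)\le3d'^2$.

In both cases $b\ge2$, so $d'>3$.
\end{proof}

\subsection{Cyclic and dihedral groups on the base}\label{basechange}
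Suppose that $a\ge1$, that $G_b$ preserves $\{0,\infty\}$, and that a minimal vertex has
been chosen over each $x\in\C^*$, namely the fibre of $X$ if it is irreducible. After a
base change $x=s^e$, the lifts of the elements of $G$ form a group $\tG$ of order
$e|G|$.

For suitable $e$ there are vertices over $s=0,\infty$, permuted by $\tG$, with
$\rho\le e(n_0+a)$ and $\rho\le e(n_\infty+a)$ respectively. Indeed, \eqref{mult} gives
such a vertex apart from the equivariance. Along a segment $y_i=y/s^i$,
\[\rho(\Gamma_i)=\rho(\Gamma_0)+(2a+2)\Big(im-\min_j\big(ij+\min(\ord P'_j,\ord Q'_j)\big)\Big),\]
which is convex in $i$. So we may replace the vertex by the centre of its orbit under
the stabilizer. This centre is a vertex after doubling $e$, which doubles both $\rho$
and distances.

The chosen vertices define a Hirzebruch surface $\widetilde Y$ over the $s$-line. On it
$\F$ is given by a logarithmic vector field $Ps\partial_s+Q\partial_y$ with values in
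$-mK_{\widetilde Y/\Pu}+\tl F$, for some $\tl$. Its resultant has degree $(2a+2)\tl$ and
at most $e(N+2a)$ zeroes. Hence
\[\tl\le e\lambda.\]

\begin{lem}\label{toric}
Suppose that case {\rm(i)} of Lemma~\ref{local} holds at all $x\in\C^*$. Then one of the
following holds.
\begin{enumerate}
\item $|G|\le4(a+1)^2\lambda/a$. If $\F$ is not Bernoulli, then $|G|\le4(a+1)\lambda$.
If moreover $G_b$ fixes $0$, then $|G|\le2(a+2)\lambda$.
\item $G$ acts on $\Pu\times\Pu$, with $K_2$ not cyclic, $a\ge4$ and
$|G|\le120\lambda$. If $K_1$ is cyclic, then $|G|\le6a\max(2,\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the vertices equivariantly, so that $\tG$ acts on $\widetilde Y$.

Suppose first that $\tG$ preserves a pair of disjoint sections. Then it is monomial in
$(s,y)$, and we use Section~\ref{newton}. The set $\E$ lies in the rows
$-1\le j\le a+1$ of \eqref{v}. It meets a row $j\le0$ and a row $j\ge a$. If $\E$ lay on
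a line, the corresponding subtorus would be normalized by $\tG$ and would act
non-trivially on the base. It would then commute with the Galois group of $x=s^e$, and
give infinitely many symmetries of $\F$. So $\E$ does not lie on a line.

Let $w(j)$ be the width of the convex hull of $\E$ at height $j$. This function is
concave and $w(m)\le\tl$. So $w\le2\tl$ on $[0,a]$, and $w\le2(a+1)\tl/a$ everywhere.
Let $q$ be the order of the cyclic group $\tG_T\cap G_f$. If some row contains two points
of $\E$, then $|\tG_T|\le q\max w$. Otherwise \eqref{area} gives $|\tG_T|\le(a+2)w(j)$
for some $j\in[0,a]$.

The group $W$ embeds in $\{\pm1\}^2$, through its actions on the base and on the fibre.
If an element of $W$ reverses the order of the rows, then $w(j)=w(a-j)$, so $w\le\tl$. A
non-trivial element preserving the rows is a reflection which exchanges $0$ and
$\infty$; it forces some row to contain two points. Thus $|G|/\lambda$ is at most
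\[\max\Big(\frac{2q(a+1)}a,\,2(a+2)\Big),\qquad2\max(q,a+2),\qquad\frac{4q(a+1)}a,
\qquad4q,\]
according as $W$ is trivial, of order two reversing the rows, of order two preserving
them, or of order four. Now (1) follows from Lemma~\ref{fibre}.

If no such pair of sections exists, then $\widetilde Y=\Pu\times\Pu$ and $\tG$ induces a
polyhedral group $G_2$ on the second factor. The Galois group is cyclic and normal, so
its image in $G_2$ is trivial. Hence $G$ itself acts on $\Pu\times\Pu$, and
$|G|=|K_1||G_2|$. The group $G_2/K_2$ is a quotient of $G_b$, so $K_2$ is not cyclic.

The exponents of $s$ in $\E$ are not all equal, and they differ by at most $\tl$. So
$K_1$ contains at most $\lambda$ rotations of the coordinate $x$. Finally, the horizontal
part of $\{P=0\}$ cuts a divisor of degree $a$ on the fibre over $0$. It is invariant
under a subgroup of index at most two of $G_2$. So $a\ge4$, and $a\ge12$ if $G_2=A_5$.
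Thus $|G_2|\le6a$, and (2) follows.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{proofA}

In this section we assume $(*)$.

\subsection{Exclusion of rational fibrations}

\begin{pro}\label{nofib}
If $G$ preserves a rational fibration with $a\le1$ or $3a\le2d-2$, then $|G|<M(d)$.
\end{pro}

\begin{proof}
We have $a+1\le d$. By Lemma~\ref{riccati} we may assume that $a\ge1$ and that $\F$ is
not Bernoulli.

\smallskip
\emph{The case $a=1$.} Here $G=G_b$, by Lemma~\ref{fibre}. If $n_x=0$, then $G_x$ fixes a
vertex without singular points. Exactly one leaf is tangent to this fibre, and $x$ has a
double zero along it. An involution in $G_x$ would preserve this leaf and send $x$ to
$-x$, which is impossible. A non-cyclic group has a stabilizer of order two, so it
satisfies $|G|\le2N$ by \eqref{orbit}.

Let $G$ be cyclic, fixing $0$ and $\infty$. If $n_x>0$ for some $x\in\C^*$, then
$|G|\le N$. Otherwise Lemma~\ref{toric} gives $|G|\le6\lambda=\frac32(N+2)$. In all cases
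\eqref{N} gives $|G|<20$ if $d=2$, and $|G|\le8d<M(d)$ if $d\ge3$.

\smallskip
From now on $2\le a\le d-2$, and we suppose $|G|\ge M(d)\geq63$. By \eqref{N},
\[N\le d^2+d+2-(d-a)(d-a-1)\le d^2+d.\]
So \eqref{orbit} gives
\begin{equation}\label{big}
|G_x|>3n_x\quad\text{for all }x.
\end{equation}
Let $S$ be the set of points where the determinant of some element of $G_f$ has odd
order. These are the points over which $G_f$ inverts an edge of the tree.

\smallskip
\emph{Reduction to $|S|\le2$.} For an element of finite order, $\mathrm{tr}^2/\det$ is
constant. So an element of $G_f$ with non-square determinant is an involution. Its mirror
is an irreducible double cover of the base, branched where the determinant has odd
order. Suppose $|S|\ge3$. The number of these involutions is $|G_f|/2$, or else it is $3$
and $|G_f|=4$. Let $g_i$ be the genera of their mirrors. Exactly $|G_f|/2$ of the mirrors
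are branched at each point of $S$, so $|S||G_f|/2=\sum(2g_i+2)$.

A plane model of such a curve has degree at least $g_i+2$ if $g_i>0$. Hence
$\sum g_i\le d-3$, by Lemma~\ref{mirror}. We obtain the contradiction
\[|G|\le6(|S|-2)|G_f|\le24\textstyle\sum g_i+24\le24(d-2)<M(d).\]

Note that a subgroup of $G_f$ fixing two vertices is cyclic, since it acts faithfully on
a fibre with a fixed point. Suppose that case (ii) of Lemma~\ref{local} holds at a point
$x\notin S$ with $[G_x:G_f]=2$. Then $3m^2\le 3n_x<|G_x|\le2a$, which forces
\begin{equation}\label{edge}
a=2,\qquad|G_x|=4,\qquad1\le n_x<2.
\end{equation}

\emph{The group $G_b$ is polyhedral.} Then $S=\emptyset$. If $G_f$ is not cyclic, it fixes
a unique vertex over each point. So $G$ acts on a Hirzebruch surface, which must be
$\Pu\times\Pu$, with $K_2=G_f$. The index of $K_1$ in $G_b$ is at most
$|N(K_2)/K_2|\le6$. Thus $K_1$ is not cyclic, and Lemma~\ref{grid} applies.

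If $G_f$ is cyclic, then $G_b=A_5$ and $G_f\ne1$, because $24a\le16(d-1)<M(d)$ and
$60<M(d)$. Since $|G_x|\le5a$, \eqref{big} excludes case (iii). In case (ii) the index
$[G_x:G_f]$ is even, hence equal to $2$. Then \eqref{edge} gives $|G|=120$ and
$30\le N\le6d-4$, so $M(d)\ge129$, a contradiction.

So (i) holds everywhere, and $G$ acts on some $\mathbb F_k$ on which $\F$ has at most $N$
singular points. By the class of $\sigma$ their number is $(2a+2)(b+1)+2$, so
$b+m+1\le d$. The fixed curve of $G_f$ consists of two disjoint sections, and $A_5$
cannot exchange them. Lemma~\ref{poly} gives $|G|\le3d^2$, a contradiction.

\smallskip
\emph{The group $G_b$ is cyclic or dihedral.} Choose an invariant pair
$\{0,\infty\}\supset S$. For $x\in\C^*$ we have $|G_x|\le4a$, so \eqref{big} excludes case
(iii). Hence the surface $\widetilde Y$ of Section~\ref{basechange} can be constructed.

Suppose (ii) holds at some $x\in\C^*$, and use the corresponding vertices along the orbit
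of $x$. By \eqref{edge} and Lemma~\ref{local}, the discriminant of $P$ has at least
$e|G|/4$ simple zeroes. Its degree is $2\tl$, so $|G|\le8\lambda$. Otherwise we apply
Lemmas~\ref{toric} and~\ref{grid}. In all cases
\[|G|\le6a(d+1-m)=3(d+1)^2-3(d+1-a)^2.\]
This is less than $M(d)$, because $(d+1-a)^2\ge(d+5)^2/9>d$.
\end{proof}

By \cite[Thm.~B]{CMP}, $\F$ is either of general type or a Riccati foliation of Kodaira
dimension one. In the second case the adapted fibration is the Iitaka fibration, so it is
$G$-invariant and Proposition~\ref{nofib} applies. That proposition also covers case (1)
of Proposition~\ref{mori}. We may therefore assume that $\F$ is of general type and that
$Y$ is a del Pezzo surface with $K_\F\equiv-mK_Y$, $m>0$.

We shall use the following fact twice. On a three-dimensional hypersurface cone with an
isolated singularity, $\Omega^1$ has depth at least two. So a $1$-form which is regular
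outside the vertex is the restriction of a polynomial form.

\subsection{Exclusion of singular del Pezzo surfaces}
Suppose $Y$ is singular. The curves of $X$ over its singular points are invariant, so the
smooth locus of $Y$ is simply connected and the class group is torsion free. Write
$-K_Y=rL$ and $K_\F=kL$, with $L$ primitive. Both $K_\F$ and $L$ generate the local class
groups. Hence $r\ge2$ and $m=k/r\notin\Z$, and the spectrum of $R=\bigoplus H^0(Y,jL)$ is
smooth outside its vertex.

Let $C\in|-K_Y|$ be a smooth elliptic curve in the smooth locus. We have $K_Y^2\le8$, with
equality only for $\PP(1,1,2)$, where $r=4$. So $L\cdot C=K_Y^2/r$ is $3$, $2$ or $1$.
Accordingly put
\[w=(1,1,1),\quad(1,1,2)\quad\text{or}\quad(1,2,3),\qquad|w|=w_0+w_1+w_2.\]
By Kawamata--Viehweg vanishing and duality, $H^1(Y,jL)=0$ for all $j$. So the quotient of
$R$ by the equation of $C$ is the section ring of $L|_C$, which is a hypersurface ring of
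degree $|w|$ with weights $w$. Thus $Y$ is a hypersurface of degree $|w|$ in $\PP(w,r)$.
Smoothness of the punctured cone gives $r\le|w|$. We have $2r\ge|w|$, except when
$w=(1,2,3)$ and $r=2$.

In the exceptional case, the equation is $y^2=c(x^2,u,u')$, where $c$ is a smooth cubic
transverse to the line $x^2=0$. The system $|2L|$ defines a double cover of the plane. The
image of $G$ preserves the cubic and three points on it, so its order is at most $18$. If
$G$ contains the covering involution, there is an elliptic mirror and $d\ge4$. Either way
$|G|<M(d)$.

In the other cases we choose a singular point $p$ as follows. If $r=|w|$, then $Y=\PP(w)$
and $G$ fixes each singular point. If $r<|w|$, we take a point with local group of order
$r$. There are two such points if $2r=|w|$, and one otherwise.

The preimage of $G_p$ in $\Aut(R)$ is generated by $\C^*$ and by the stabilizer of a point
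of the cone over $p$. That stabilizer acts faithfully on the uniformizing chart of $p$,
so the preimage is diagonalizable. Choose generators $f_0,f_1,f_2,u$ of $R$ which are
eigenvectors, with $p=(0:0:0:1)$ if $r<|w|$. The equation becomes $ug=h$, with
$g,h\in\C[f_0,f_1,f_2]$. By smoothness of the punctured cone, we may assume that $g$ is
$1$ or one of the $f_i$. So $G_p$ acts faithfully and diagonally on $\PP(w)$, which is
birational to $Y$.

The foliation is given by a polynomial form $\omega$ of degree $k+r$. Substitute $u=h/g$
and multiply by $g^\nu$, where $\nu=\lfloor m\rfloor+1$. We obtain $\sum P_i\,df_i/f_i$,
where the $P_i$ are polynomials of degree
\[n=k+r+(|w|-r)\nu\le(m+1)|w|.\]
By \eqref{area}, $|G_p|\le n^2/(w_0w_1w_2)$. If $m>1$, then $d\ge5$ and
\[|G|\le16(m+1)^2\le\tfrac{16}9(d+2)^2<M(d).\]
If $m<1$, then $n\le|w|+r-1$, and we check that $|G|\le20$.
\begin{itemize}
\item For $w=(1,1,1)$ we have $r=2$, so $|G|\le16$.
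\item For $w=(1,2,3)$ we get $|G|\le2\lfloor64/6\rfloor$ if $r=3$, and
$|G|\le\lfloor121/6\rfloor$ if $r\ge4$.
\item For $w=(1,1,2)$ and $r=3$ we get $|G|\le18$. If $r=2$, the exponents of $(f_1,f_2)$
lie in $[0,5]\times[0,2]$, so $|G|\le2\cdot10$. If $r=4$, they lie in
$[0,7]\times[0,3]$. In this case $f_i$ divides $P_i$ and $\sum w_iP_i=0$, so pure powers
do not occur. Hence $\E$ contains at most one corner of the rectangle, and $|G|<21$.
\end{itemize}

\subsection{Exclusion of smooth del Pezzo surfaces of degree at most six}
Here $K_Y$ is primitive, so $m$ is a positive integer and $d\ge3m+1$. We may assume
$|G|\ge M(4)=63$. The groups $\Aut(Y)$ are listed in \cite[\S6]{DI}.

\emph{Degree $6$.} The group $G$ is monomial and $|W|\in\{6,12\}$. Identify the character
lattice with $\Z[\zeta]$, where $\zeta=e^{2\pi i/3}$. The polygon of $N_\F$ is the regular
hexagon of radius $m+1$. A point $u\ne0$ of $\E$ is not a vertex, so
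$|u|^2\le m^2+m+1$. The orbit of $u$ gives $|G_T|\le3|u|^2$, and $|G_T|\le|u|^2$ if
$|W|=12$. So $|G|\le18(m^2+m+1)<M(3m+1)$.

\emph{Degree $5$.} Here $G=S_5$. The ten lines are mirrors, and they form a nodal curve in
$|-2K_Y|$. So $d\ge6$ and $M(d)>120$.

\emph{Degree $4$.} Here $\Aut(Y)$ is an extension by $(\Z/2)^4$ of a group of order at most
$6$, or of a dihedral group of order $10$ acting irreducibly. So $G\supset(\Z/2)^4$. There
are five elliptic mirrors, hence $d\ge16$, while $|G|\le160$.

\emph{Degree $3$.} The group $\Aut(Y)$ has order $108$, $120$ or $648$. In the first two
cases $G=\Aut(Y)$. It has an elliptic mirror with $e_C=3$, respectively ten elliptic
mirrors, so $d\ge7$. In the third case $\Aut(Y)=(\Z/3)^3\rtimes S_4$. If
$G\supset(\Z/3)^3$, there are four elliptic mirrors with $e_C=3$, so $d\ge25$. Otherwise
$|G|=72$, because $A_4$ acts irreducibly on $(\Z/3)^3$. Then $G$ contains a Sylow
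$2$-subgroup, and hence two conjugates of transpositions. Their mirrors are elliptic, so
$d\ge7$. In each case $|G|<M(d)$.

\emph{Degrees $2$ and $1$.} Now $Y$ is a hypersurface in $\PP(1,1,1,2)$ or
$\PP(1,1,2,3)$. If $m=1$, then $\F$ is given by a polynomial form of degree two annihilated
by the Euler field. Such a form is $x_0dx_1-x_1dx_0$ in suitable coordinates, which
contradicts $(*)$. So $d\ge7$, and we may assume $|G|\ge171$. Then $K_Y^2=2$, and
$G=\Aut(Y)$ has order $192$ or $336$. The Geiser involution has a mirror of genus three.
Each involution of the branch quartic gives an elliptic mirror, and there are at least
three of them. So $d\ge13$ and $M(d)>336$.

\subsection{Exclusion of the quadric}\label{quadric}
Let $Y=\Pu\times\Pu$. Then $G$ exchanges the rulings, and $K_\F=\calo(a,a)$ with $a=1$ or
$3a\le2d-2$. By Lemma~\ref{grid} we may assume that $K_1\simeq K_2$ is cyclic. Let $G_0$
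be the subgroup preserving each ruling.

Suppose $G_0$ induces polyhedral groups on the factors. Then $K_1$ is trivial, $G_0$ is
polyhedral, and $|G|\le120$. The group $G$ has a subgroup $S_4$ or $A_4\times\Z/2$ which
meets $G_0$ in $A_4$. This subgroup contains six, respectively four, involutions
exchanging the rulings. Their mirrors have bidegree $(1,1)$. Stabilizers of points in
$A_4$ are cyclic, so at most three, respectively two, of these mirrors pass through a
point. Lemma~\ref{mirror} gives $d\ge6$, so $|G|<M(d)$.

Otherwise $G_0$ preserves a pair of points in the first factor. Together with its image in
the second factor, this pair makes $G$ monomial, with $|W|$ dividing $8$. The set $\E$
lies in a square of side $a+2$ and avoids its corners. If $-1\notin W$, then $|W|\le2$ and
$|G|\le2(a+2)^2$. If $-1\in W$, take the centre of the square as origin. Applying
\eqref{area} to a triangle $u,-u,u'$ gives
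\[|G_T|\le2|\det(u,u')|\le(a+1)^2+1.\]
Both $2(a+2)^2$ and $4(a+1)^2+4$ are less than $M(d)$. So only $|W|=8$ remains.

In that case, after conjugation in $T$, the group $G$ preserves the compact torus and
lifts to a plane crystallographic group of type $p4m$ or $p4g$. Each of these preserves a
square grid of reflection axes, and the stabilizer of a square has order at most $4$. If
the grid is parallel to the rulings, its reflections lie in the cyclic groups $K_i$. The
torus is then cut into four squares, and $|G|\le16$. Otherwise the grid comes from $c$
mirrors $xy=\mathrm{const}$ and $c$ mirrors $x/y=\mathrm{const}$. It has $2c^2$ squares,
so $|G|\le8c^2$. If $c\ge2$, Lemma~\ref{mirror} gives $d\ge3c$. In all cases $|G|<M(d)$.

\subsection{The plane}
Let $Y=\Pd$, and let $d'=3m+1$ be the degree of $\F$ on $Y$. Then $d'\le d$ or
$(d,d')=(2,3)$. Property $(*)$ need not hold on $Y$. Like \cite{MR}, we go through
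Blichfeldt's list of finite subgroups of $\PGL_3(\C)$.

If $G$ is monomial, $\E$ lies in the hexagon whose vertices are the permutations of
$(d'+1,1,0)$. Twice the area of a triangle in this hexagon is at most $d'^2+d'+1$, with
equality only for three alternate vertices.

\emph{Intransitive groups.} If $G$ is diagonal, then $|G|\le d'^2+d'+1<M(d)$. Otherwise $G$
is not abelian, so its fixed point is singular for $\F$. Blowing it up gives an invariant
fibration with $1\le a\le d'-1$ and two disjoint invariant sections. If $\F$ is Bernoulli,
then $|G|\le2dd'$ by Lemma~\ref{riccati}. Suppose it is not. If $G_b$ is polyhedral,
Lemma~\ref{poly} gives $3<d'\le d$ and $|G|\le3d^2$. If $G_b$ is dihedral, some row of $\E$
contains two points, as in Lemma~\ref{toric}. Rows have width at most $d'+1$, so
$|G|\le2a(d'+1)\le2(d'^2-1)$. In each case $|G|<M(d)$.

\emph{Primitive groups.} The mirrors include the following arrangements.
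\begin{itemize}
\item For the three Hessian groups, of order at most $216$: nine lines, with multiplicities
at most $3$.
\item For $A_5$ and $A_6$: fifteen lines, with multiplicities at most $5$.
\item For the group of order $168$: twenty-one lines, with multiplicities at most $4$.
\end{itemize}
Lemma~\ref{mirror} gives $d\ge9,15,21$ respectively, so $|G|<M(d)$.

\emph{Monomial groups with $W=S_3$.} By \cite[\S4]{DI}, up to conjugacy there is an $n$
such that $|G|\le6n^2$ and the $3n$ lines $x_i^n=x_j^n$ are mirrors. The case $n=1$ is
trivial. If $n\ge3$, Lemma~\ref{mirror} gives $d\ge3n$. If $n=2$, blow up the three
coordinate points. The six lines and the hexagon of $(-1)$-curves are mirrors, and they
form a curve in $|-3K|$ with multiplicities at most $3$. So $d\ge9$. Again $|G|<M(d)$.

\emph{Monomial groups with $W=\Z/3$.} Here $|G|\le M(d')$, and $\Lambda$ is an equilateral
lattice. If equality holds, $\E$ contains three alternate vertices of the hexagon, and they
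form a smallest triangle of a coset of $\Lambda$. The closed circumscribed disc contains the
hexagon and no other point of the coset. So $\E$ consists of these three points, and after
a linear change of coordinates $\F=\J_{d'}$ on $Y$. The singular points of $\J_{d'}$ have
eigenvalues proportional to $d'\zeta-1$ and $d'\bar\zeta-1$, so they are reduced.

Suppose $(d,d')=(2,3)$ and $|G|\ge21$. A point of $\E$ is a permutation of $(2,2,1)$,
$(3,1,1)$, $(3,2,0)$ or $(4,1,0)$. Its orbit spans a triangle of double area $1$, $4$, $7$
or $13$ respectively. So $|G_T|\in\{7,13\}$, and by the same argument $\E$ is a single
orbit. Thus $\F$ is $\J_3$, or it is induced by
$y^2z\partial_x+z^2x\partial_y+x^2y\partial_z$.

The latter foliation has seven reduced singular points, with eigenvalues proportional to
$\zeta-2$ and $\bar\zeta-2$. Its other three singular points have the form
$y\partial_z+z^2\partial_y+\cdots$. They are reduced by the three blow-ups resolving a cusp,
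with discrepancies $0,0,-1$ for $K_\F$ and $1,2,4$ for $K$. So for both foliations
$K_\F+\frac23K_X$ is effective. Intersecting with $H$ gives $d\ge3$, a contradiction.

\smallskip
We have shown that $|G|\le M(d)$, and that equality forces $(Y,\F)=(\Pd,\J_d)$. In that case
let $H'$ be the pull-back of a line of $Y$. Since $\J_d$ is reduced, $K_\F-(d-1)H'$ is
effective on $X$. Hence $H\cdot H'\le1$, and the map from the original plane to $Y$ is
linear. Conversely, $\J_d$ satisfies $(*)$ and has $M(d)$ linear symmetries. \qed

\section{Proof of Theorem~\ref{B}}\label{proofB}

We no longer assume $(*)$. Let $d\ge4$ and take $Y$ as in Proposition~\ref{mori}. If
$Y=\Pd$, the foliation has degree at most $d$ on $Y$, so $|G|\le\max(216,6(d-1)^2)$ by
\cite[Thm.~1.1]{MR}. It is enough to prove that otherwise
\[|G|\le4d^2+O(d),\]
with an absolute implied constant.

\subsection{Rational fibrations}
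Let $a=0$. An element of $G_f$ of order at least three would be diagonalizable over
$\C(x)$. It would put $\F$ in the form $dy/y=\alpha(x)dx$, which has infinitely many
symmetries. So $|G_f|\le4$. If there is an irregular singular point, the proof of
Lemma~\ref{riccati} gives $|G_b|\le2d$. Otherwise the centralizer of the monodromy acts by
birational symmetries, so the monodromy is not cyclic. At least three points then have
$n_x\ge1$, and $|G_b|\le6(N-2)\le12d$.

Let $a\ge1$. If $G_b$ is polyhedral, then $|G|\le120a$. Otherwise $G_b$ preserves a pair
$\{0,\infty\}$. If case (i) of Lemma~\ref{local} fails at some $x\in\C^*$, then
$n_x\ge a^2/4$ and $|G_x|\le4a$. So $|G|\le16N/a=O(d)$, by \eqref{N} and \eqref{orbit}. In
the remaining case Lemma~\ref{toric} gives
\[|G|\le4a(d-a/2)+O(d)\le\tfrac{16}9d^2+O(d).\]

\subsection{Del Pezzo surfaces}
Let $Y\ne\Pd$, and let $\widehat G$ be a maximal reductive subgroup of $\Aut(Y)$ containing
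$G$. Du Val del Pezzo surfaces form a bounded family, so $\widehat G$ has boundedly many
components. Its rank is at most two, and its simple factors have rank one. If the rank is
two and $G$ induces no polyhedral group on the flag variety of a simple factor, then $G$
normalizes a two-dimensional torus, as in Section~\ref{quadric}. In all other cases, either
$|G|$ is bounded, or a subgroup of bounded index of $G$ lies in a torus $\C^*$. This torus
is the connected centre of $\widehat G^0$ or a maximal torus of a simple factor.

Consider the last situation. The surfaces concerned, with their actions, form finitely many
explicit families \cite{CP}. So the general orbit of $\C^*$ has bounded anticanonical
degree, and the pencil of orbits has $a=O(m+1)$. Decompose $v$ into its $\C^*$-components as
in \eqref{v}. Since $\C^*$ does not preserve $\F$, at least two components are non-zero.
Hence $|G\cap\C^*|\le a+2=O(d)$.

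Finally, let $Y$ be toric and $G$ monomial. The polygon $\Delta$ of $-K_Y$ has $K_Y^2\le8$
lattice points on its boundary, and its area is $K_Y^2/2$. If $3$ divides $|W|$, it divides
$K_Y^2$, so $K_Y^2\le6$. The set $\E$ lies in a translate of $(m+1)\Delta$. Hence
$|G_T|\le(m+1)^2K_Y^2$. This bound can be halved when $-1\in W$, because $\E$ is then
centrally symmetric. We have $|W|\in\{1,2,3,4,6,8,12\}$, and $-1\in W$ when $4$ divides
$|W|$. In all cases
\[|G|\le36(m+1)^2\le4(d+2)^2.\]

\subsection{Sharpness}
The foliation with first integral $(x^{d-1}+y^{d-1}+1)^3/(xy)^{d-1}$ has degree $d$ and
$6(d-1)^2$ linear symmetries. It is of general type for $d\ge5$ \cite[\S3.3]{MR}, so its
group of birational symmetries is finite \cite{PSa}. \qed

\section{Symmetries of simple derivations}\label{simple}

The singular points of a foliation associated to a simple derivation lie on a line, and
those of $\J_d$ do not. So for these foliations the inequality of Theorem~\ref{A} is
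strict. Quadratic growth still occurs among them. The derivation
$\partial_x+(x^d+y^d)\partial_y$ is simple for $d\ge2$ \cite{Ha}. Its foliation has degree
$d$ and is preserved by the $d^2$ maps
\[(x,y)\mapsto(\alpha x,\alpha^{d+1}y),\qquad\alpha^{d^2}=1.\]
We leave open the following question: \emph{is $d^2$ the maximal order of $\Bir(\F)$ for
foliations of large degree $d$ associated to simple derivations?}

\end{document}
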